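# Regular CW Complexes from Toric Degenerations of Stratified Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Enugandla and Hlavinka showed that the Gelfand–Tsetlin degeneration of the Grassmannian takes positroid varieties to unions of faces which are balls and form a regular CW complex. We determine exactly which degenerations have this property. For any degeneration of any flag variety $G/P$ to a union of toric varieties glued along a lattice complex, it holds if and only if the limit of the boundary divisor contains the toric boundary. The same criterion applies to every log rational Calabi–Yau pair whose strata are normal and of Fano type. The proof uses no total positivity and no shellings. We also obtain Ehrhart formulas for all strata, and we show by example that the rationality hypothesis cannot be deleted.

## 1. Introduction

The polytope of a projective toric variety records the poset of its orbit closures, the topology of its nonnegative part, and its Hilbert polynomial at positive and negative integers. In [CEH], Chang, Enugandla and Hlavinka extend this dictionary to the positroid stratification of $Gr(k,n)$. They show that the Gelfand–Tsetlin degeneration takes each positroid variety to a reduced union of toric varieties. The corresponding unions of faces, called fence complexes, are balls. They form a regular CW complex, and their lattice points compute Hilbert polynomials.

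These proofs depend on the combinatorics of one order polytope, and the conclusions do not hold for every toric degeneration. For instance, under the degeneration
$$p_{12}p_{34}+p_{14}p_{23}=t\,p_{13}p_{24}$$
of $Gr(2,4)$, the positroid boundary $p_{12}p_{23}p_{34}p_{14}=0$ tends to $(p_{12}p_{34})^2=0$. This limit does not contain the toric divisor $p_{13}=0$. We show that missing a boundary divisor in this way is the only obstruction.

We work over $\mathbb C$. Let $X$ be a normal projective variety of dimension $d\ge1$, and let $\Omega$ be a rational $d$-form with divisor $-D$, where $D$ is effective and $(X,D)$ is log canonical. The *strata* are $X$ and the log canonical centers of $(X,D)$.

- We call $X$ *Fano stratified* if every stratum is normal and of Fano type.
- We call $X$ *log rational* if $\Omega$ is a constant multiple of $d\log x_1\wedge\dots\wedge d\log x_d$ for some generators $x_1,\dots,x_d$ of $\mathbb C(X)$.

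Every flag variety $G/P$, stratified by projected Richardson varieties, has both properties. So does every projected Richardson variety (Proposition 6.1).

A complex $K$ of lattice polytopes determines a reduced union of toric varieties $X(K)$; see Section 2.1. Let $L$ be ample on $X$. A *degeneration of $X$ to $X(K)$* is a flat projective family $\mathscr X\to\mathbb A^1$ with a relatively ample line bundle $\mathscr L$, which is the constant family $(X,L)$ over $\mathbb A^1\setminus0$ and has fiber $(X(K),\mathcal O(1))$ over $0$. The *limit* $V_0$ of a closed subset $V\subset X$ is the scheme-theoretic fiber over $0$ of the closure of $V\times(\mathbb A^1\setminus 0)$. We write $\partial K$ for the union of the $(d-1)$-dimensional faces lying in exactly one facet of $K$.

**Theorem A.** *Let $X$ be Fano stratified and log rational. For any degeneration of $X$ to $X(K)$, the following are equivalent.*

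1. *The limit of $D$ contains $X(\partial K)$ as a set.*
2. *The limit of each stratum $Z$ is the reduced scheme $X(K_Z)$, for a subcomplex $K_Z$ homeomorphic to a closed ball of dimension $\dim Z$. The $K_Z$ are the closed cells of a regular CW structure on $K$ whose cell poset is the poset of strata.*

For $X=G/P$, it then follows from [GKL] that $K$ and $(G/P)_{\ge0}$ are isomorphic as regular CW complexes. We call a degeneration *compatible* if it satisfies (1). The algebraic and enumerative statements do not require rationality.

**Theorem B.** *Let $X$ be Fano stratified, with a compatible degeneration to $X(K)$. The limit of each stratum $Z$ is $X(K_Z)$ for a subcomplex $K_Z$. For $m\ge1$, the Hilbert polynomial $H_Z(m)$ counts the lattice points of $mK_Z$, and $(-1)^{\dim Z}H_Z(-m)$ counts those lying in no $mK_{Z'}$ with $Z'\subsetneq Z$.*

The main ingredient of Theorem A is the following result, which makes no reference to degenerations. Its terminology is fixed in Section 2.2. Throughout, we identify a poset with its order complex.

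**Theorem C.** *Let $W$ be a quasi-projective log rational Calabi–Yau pair whose strata are normal and of klt type. Let $W'\subsetneq W''$ be strata, and suppose $W'$ contains a zero-dimensional stratum. Then the open interval $(W',W'')$ in the poset of strata is homeomorphic to a sphere of dimension $\dim W''-\dim W'-2$.*

In view of Theorem B, one might hope to remove rationality from Theorem A as well. This is impossible.

**Theorem D.** *There is a Fano stratified fourfold with a compatible degeneration for which $K$ is a cone over $\mathbb{RP}^3$.*

We give two applications. First, Theorems A and B hold for the Newton–Okounkov degenerations attached to all cluster charts of Rietsch and Williams, and to all string polytopes of complete flag varieties (Corollary 6.2). Second, they hold for the Gelfand–Tsetlin degeneration of every partial flag variety of type A (Corollary 6.3). This answers Questions 8.1–8.3 of [CEH] affirmatively.

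### 1.1. Relationship to Previous Work

Theorems A–D of [CEH] treat $Gr(k,n)$ with its Gelfand–Tsetlin degeneration. That paper also describes the facets of $K_Z$ explicitly, which our method does not do. Its proof that fence complexes are balls rests on the shellings of Knutson, Lam and Speyer [KLS], who treat the standard Gröbner degeneration of minuscule flag varieties.

Schubert and Richardson varieties are known to degenerate to unions of faces of Gelfand–Tsetlin polytopes [KM, Kim], string polytopes [MG] and cluster polytopes [Fta]. The principle that an anticanonical divisor controls the limits of all strata is due to Knutson [Knu], in the language of Frobenius splitting. The reducedness in Theorem B is a characteristic zero version of this principle, and our map $F\mapsto Z_F$ is his poset map. Inversion of adjunction along a union of toric varieties is also used by Argüz and Bousseau [AB].

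For $G/P$ itself, the intervals of the poset of strata are spheres by the shelling of Williams [Wil]. We need the analogous statement for the total space of an arbitrary compatible degeneration, where no shelling is available. We obtain it from degree one maps out of spheres, which we construct using Kollár components [Xu]. As in [GKL], we finish with an induction on links and the generalized Poincaré conjecture. The fourfold in Theorem D is a quotient of a kind familiar from the study of dual complexes [KX].

## 2. Preliminaries

### 2.1. Lattice Complexes

A *lattice complex* $K$ is a finite collection of lattice polytopes, glued by lattice-preserving identifications of faces, so that any two meet in a common face, possibly empty. Its face ring has a basis in degree $m$ given by the lattice points of $mK$. The product of two basis elements is their sum if they lie over a common face, and is zero otherwise. We let $X(K)$ be Proj of this ring.

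Thus $X(K)$ is a reduced union of normal toric varieties $X(F)$, one for each nonempty face $F$. Its Hilbert polynomial counts the lattice points of $mK$ for $m\geq1$. Polarized normal toric varieties and projective Stanley–Reisner schemes are special cases.

### 2.2. Calabi–Yau Pairs and Their Strata

We follow the terminology of [Kol]. A *Calabi–Yau pair* is a normal variety $Y$ with a rational top form $\Omega\neq0$ such that $B=-\operatorname{div}\Omega$ is effective and $(Y,B)$ is log canonical (lc). The last condition says that $\Omega$ has at most a simple pole along every divisor over $Y$. The *strata* are $Y$ and the centers of the divisors along which $\Omega$ has a pole.

Log rationality is defined as in the introduction, and we call the $x_i$ *log coordinates*. A variety is of *klt type* if it locally admits an effective $\Delta$ with $(Y,\Delta)$ klt. A projective variety is of *Fano type* if there is a global such $\Delta$ with $-(K_Y+\Delta)$ ample.

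We use the following standard facts.

**(F1)** An lc pair has finitely many lc centers. The intersection of two of them is a union of lc centers, and every union of lc centers is seminormal [Fuj, Theorem 9.1]. In particular, two unions of strata have reduced scheme-theoretic intersection.

**(F2)** Let $Y$ be normal, with $B=-\operatorname{div}\Omega$ effective and reduced. Let $S$ be a union of components of $B$, with normalization $S^\nu$. The divisor $B_S=-\operatorname{div}(\operatorname{Res}\Omega)$ on $S^\nu$ is effective. It contains the preimage of each codimension two subvariety of $Y$ that lies in $S$ and on two components of $B$. The pair $(Y,B)$ is lc near $S$ if and only if $(S^\nu,B_S)$ is lc. In that case, the strata of $Y$ contained in $S$ are the images of the strata of the components of $S^\nu$. See [Kaw] and [Kol, Chapter 4].

**(F3)** If a Calabi–Yau pair $Y$ is of klt type, then $Y$ and $\omega_Y\cong\mathcal O(-B)$ are Cohen–Macaulay, and hence so is $B$. Moreover $Y\setminus B$ is klt, so every proper stratum lies in $B$.

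**(F4)** The form $d\log x_1\wedge\dots\wedge d\log x_d$ has poles exactly along the toric divisors $\operatorname{ord}_v$, for $v\in\mathbb Z^d$ primitive. Its residue along $\operatorname{ord}_v$ has the same shape, with log coordinates given by a basis of $v^\perp$.

Call a Calabi–Yau pair *tame* if all of its strata are normal and of klt type. Fano stratified varieties are tame. Taking successive residues and applying (F2)–(F4) gives the following lemma.

**Lemma 2.1.** *Each stratum $Z$ of a tame pair $Y$ is a tame pair, and it is log rational if $Y$ is. Its strata are the strata of $Y$ that it contains, and its boundary divisor $\partial Z$ is the union of the proper ones. In particular, the poset of strata is graded by dimension.*

**Lemma 2.2.** *Let $Y$ be a Calabi–Yau pair and let $V$ be an effective $\mathbb Q$-Cartier divisor supported in $B$. For each stratum $S$, there is a smallest stratum that contains $S$ and is not contained in $V$.*

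*Proof.* For small $\epsilon>0$, the proper strata not contained in $V$ are the lc centers of $(Y,B-\epsilon V)$. If two of them contain $S$, then by (F1) so does a third one lying in their intersection. ∎

### 2.3. Kollár Components

Let $(Y,\Theta)$ be klt of dimension at least two, and let $y$ be a closed point. A *Kollár component* over $y$ is a prime divisor $E=\pi^{-1}(y)$ on a birational model $\pi:Y'\to Y$, such that $\pi$ is an isomorphism away from $y$, the divisor $-E$ is $\mathbb Q$-Cartier and $\pi$-ample, and $(Y',E+\pi_*^{-1}\Theta)$ is plt. Such an $E$ is normal, projective and of klt type.

We use the fact that the log canonical threshold of the maximal ideal $\mathfrak m_y$ is computed by a Kollár component. See [Xu, Lemma 1 and its proof] and [LX, §2.3].

**Lemma 2.3.** *Let $Y$ be a Calabi–Yau pair of klt type and dimension at least two, and let $y$ be a zero-dimensional stratum. There is a Kollár component $E$ over $y$, for a suitable $\Theta$ defined near $y$, along which $\Omega$ has a pole. Every stratum of $Y'$ properly contained in $E$ lies in the strict transform $B'$ of $B$.*

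*Proof.* Choose $\Delta$ with $(Y,\Delta)$ klt near $y$, and put $\Theta=(1-\epsilon)B+\epsilon\Delta$. Log discrepancies satisfy $A_\Theta=(1-\epsilon)A_B+\epsilon A_\Delta$, so $(Y,\Theta)$ is klt.

Fix a log resolution of $B+\Delta$ and $\mathfrak m_y$. Since $y$ is a stratum, some divisor over $y$ on this resolution has $A_B=0$. For small $\epsilon$, the divisors on the resolution that minimize $A_\Theta/\operatorname{ord}(\mathfrak m_y)$ therefore all have $A_B=0$. Any divisor computing the threshold is monomial in these, and so also has $A_B=0$. This gives $E$.

On $Y'\setminus B'$ the divisor $K_{Y'}+E$ is Cartier, so $(Y',E)$ is plt there. Thus $E$ is the only proper stratum meeting this open set. ∎

## 3. Spheres in the Poset of Strata

### 3.1. The Cycle of a System of Log Coordinates

Let $Y$ be a projective variety of dimension $d$, not necessarily normal, with $\mathbb C(Y)=\mathbb C(x_1,\dots,x_d)$. Put $\Omega=d\log x_1\wedge\dots\wedge d\log x_d$. Let $\mathcal S(Y)$ be the poset of centers on $Y$ of the divisors $\operatorname{ord}_v$. On any open set where $(Y,\Omega)$ is a Calabi–Yau pair, these are the proper strata, by (F4).

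Call a smooth complete fan $\Sigma$ in $\mathbb R^d$ *adapted* if the birational map from its toric variety to $Y$ is defined at the generic point of every orbit. Adapted fans exist. Indeed, write the map as $(f_0:\dots:f_N)$ with Laurent polynomials $f_i$, and refine the normal fan of the convex hull of all their exponents.

For a nonzero cone $\sigma\in\Sigma$, let $c(\sigma)$ be the closure of the image of its orbit. This is the center of $\operatorname{ord}_v$ for each $v$ interior to $\sigma$. Hence $\mathcal S(Y)$ is finite, and
$$c:\Sigma\setminus\{0\}\to\mathcal S(Y)$$
is order reversing. The source is a $(d-1)$-sphere. We define the integral simplicial cycle $z(Y)$ to be the image of its fundamental cycle. For $d=0$ it is the empty simplex.

The cycle $z(Y)$ does not depend on $\Sigma$, because the map from a refinement of $\Sigma$ to $\Sigma$ has degree one and commutes with $c$. Its terms are full flags $Y_0\subset\dots\subset Y_{d-1}$ with $\dim Y_i=i$. We write $*$ for the join of chains.

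**Lemma 3.1.**

1. *If $\pi:Y'\to Y$ is a birational morphism of projective varieties, then $\pi_*z(Y')=z(Y)$.*
2. *Let $S\in\mathcal S(Y)$ be a divisor, with $Y$ smooth at its generic point. The terms of $z(Y)$ ending in $S$ add up to $\pm z(S)*S$.*

*Proof.* For (1), use a fan adapted to $Y'$. For (2), exactly one ray $\rho$ has center $S$, and we may assume $\rho\in\Sigma$. The orbit closure of $\rho$ maps birationally to $S$, and its fan is adapted to $S$. The flags of cones beginning with $\rho$ are the flags of this fan. ∎

An *initial flag* is a chain $\mathbf y=(Y_0\subset\dots\subset Y_{k-1})$ in $\mathcal S(Y)$ with $\dim Y_i=i$. Write the sum of the terms of $z(Y)$ beginning with $\mathbf y$ as $\mathbf y*z(Y;\mathbf y)$. In the equation $\partial z(Y)=0$, the faces that omit a given dimension cancel among themselves. Hence $z(Y;\mathbf y)$ is a reduced cycle of dimension $d-k-1$ in the interval $(Y_{k-1},Y)$. For $k=0$, this interval is understood to be $\mathcal S(Y)$.

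### 3.2. Links Are Spherical

Call a cycle *spherical* if it is an integer combination of images of fundamental cycles of simplicial spheres under simplicial maps.

**Proposition 3.2.** *Let $\mathbf y$ be an initial flag with $k\le d-1$ elements. If $k\geq1$, assume that a neighborhood of $Y_0$ is a Calabi–Yau pair of klt type. Then $z(Y;\mathbf y)$ is spherical in $(Y_{k-1},Y)$.*

*Proof.* We induct on $k$. The case $k=0$ holds by definition. Let $k\ge1$ and put $y=Y_0$. Take $\pi:Y'\to Y$ and $E$ as in Lemma 2.3.

Let $\mathcal A$ be the set of elements of $\mathcal S(Y')$ that meet $E$. It consists of $E$, the poset $\mathcal S(E)$, and the strict transforms of the elements of $(y,Y)$. We identify the last part with $(y,Y)$.

For $S\in\mathcal A\setminus\{E\}$, let $\varphi(S)$ be the smallest stratum containing $S$ and not contained in $E$. It exists by Lemma 2.2, and it is not $Y'$ by Lemma 2.3. Thus
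$$\varphi:\mathcal A\setminus\{E\}\to(y,Y)$$
is an order preserving retraction, and $\dim\varphi(S)>\dim S$ for $S\in\mathcal S(E)$. We claim that
$$z(Y;y)=\pm\varphi_*z(E).\tag{3.1}$$

Let $w$ be the sum of the terms of $z(Y')$ beginning at a point of $E$. The faces of $w$ that retain their point cancel in $\partial w$. So do the faces that begin with a curve contained in $E$. Hence $\partial w$ is supported on $(y,Y)$, and is fixed by both $\pi_*$ and $\varphi_*$. Lemma 3.1(1) gives $\pi_*w=y*z(Y;y)$. Taking boundaries, we obtain $\partial w=z(Y;y)$.

On the other hand, Lemma 3.1(2) gives $w=\pm z(E)*E+r$, where $r$ is a $(d-1)$-chain in $\mathcal A\setminus\{E\}$. Therefore
$$\partial w=\varphi_*\partial w=\pm\varphi_*z(E)+\partial\varphi_*r.$$
The complex $(y,Y)$ has dimension at most $d-2$, so $\varphi_*r=0$. This proves (3.1).

A full flag $(S_i)$ of $E$ has nondegenerate image under $\varphi$ only if $\dim\varphi(S_i)=i+1$ for all $i$. So (3.1) gives
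$$z(Y;\mathbf y)=\pm\sum_{\mathbf s}\varphi_*z(E;\mathbf s),$$
where $\mathbf s=(S_0\subset\dots\subset S_{k-2})$ runs over the initial flags of $E$ with $\varphi(S_i)=Y_{i+1}$. Since $\varphi$ raises dimension, it maps $(S_{k-2},E)$ into $(Y_{k-1},Y)$. Finally, $E$ is a projective log rational Calabi–Yau pair of klt type, so each $z(E;\mathbf s)$ is spherical by induction. ∎

### 3.3. Proof of Theorem C

By Lemma 2.1 we may assume $W''=W$. Put $M=(W',W)$ and $e=\dim W-\dim W'$. We induct on $e$. If $e=1$, then $M$ is empty.

Choose a projective compactification $Y$ of $W$, and identify strata with their closures in $Y$. Choose an initial flag $\mathbf y$ of strata ending at $W'$. All strata are normal, so repeated use of Lemma 3.1(2) shows that every full flag of strata has coefficient $\pm1$ in $z(Y)$. Thus $z(Y;\mathbf y)$ has coefficient $\pm1$ on every facet of $M$.

Suppose $e=2$. At most two components of the boundary of an lc pair pass through a subvariety of codimension two [Kol, Theorem 2.31]. Since $M$ carries a nonzero reduced $0$-cycle, it has exactly two points.

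Suppose $e\ge3$. The link of a vertex of $M$ is the join of two shorter intervals, and so is a sphere by induction. Hence $M$ is a closed manifold of dimension $e-2$.

Next we show that $M$ is connected. By (F3), the local ring of $\partial W$ at the generic point of $W'$ is Cohen–Macaulay of dimension $e-1\ge2$. Its punctured spectrum is connected by Hartshorne's connectedness theorem. By (F1), the components of $\partial W$ through $W'$ are therefore joined to one another through strata strictly containing $W'$. Every element of $M$ lies in such a component, so $M$ is connected. For $e=3$, it follows that $M$ is a circle.

For $e\ge4$, the cycle $z(Y;\mathbf y)$ is a fundamental cycle of $M$. By Proposition 3.2 and connectedness, it lies in the image of the Hurewicz homomorphism. So there is a map $S^{e-2}\to M$ of degree one. A degree one map of closed oriented manifolds is surjective on $\pi_1$ and on integral homology. Thus $M$ is a homotopy sphere, and it is a sphere by the topological Poincaré conjecture. ∎

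## 4. Limits of Strata and Ehrhart Theory

In this section $X$ is Fano stratified, and $\mathscr X$ is a degeneration to $X_0=X(K)$. The total space is normal, because its special fiber is reduced and its other fibers are normal. The complex $K$ is pure of dimension $d$.

For a $(d-1)$-face $\tau$, let $k_\tau$ be the number of facets containing it. For a stratum $Z$, let $\mathscr Z$ be the closure of $Z\times(\mathbb A^1\setminus0)$, and define $\mathscr D$ similarly.

**Lemma 4.1.** *We have*
$$\deg D_0=\sum_\tau(2-k_\tau)\deg X(\tau).$$
*If the degeneration is compatible, then $k_\tau\le2$ for all $\tau$, and the cycle of $D_0$ is $\sum_{k_\tau=1}[X(\tau)]$.*

*Proof.* Since $X$ is normal and $-K_X\sim D$, the coefficient of $m^{d-1}$ in $H_X(m)$ is $\deg D/(2(d-1)!)$. Now count the lattice points of $mK$ by the interiors of faces. This shows that the same coefficient is
$$\sum_\tau\Big(1-\frac{k_\tau}2\Big)\frac{\deg X(\tau)}{(d-1)!}.$$
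As $\deg D=\deg D_0$, the formula follows. Compatibility gives $\deg D_0\ge\sum_{k_\tau=1}\deg X(\tau)$. Comparing this with the formula gives both remaining claims. ∎

**Proposition 4.2.** *Suppose the degeneration is compatible. Then $\Omega$ restricts to a nonzero torus-invariant form on each component of $X_0$. The form $\Omega\wedge d\log t$ makes $\mathscr X$ a Calabi–Yau pair with boundary $\mathscr D+X_0$. Its strata are the $\mathscr Z$ and the $X(F)$.*

*Proof.* First, any two facets of $K$ are joined by a chain of facets in which consecutive ones share a $(d-1)$-face. To see this, cut $\mathscr X$ by $d-1$ general hypersurfaces. Near $t=0$ this gives a flat family of curves with connected general fiber. Its special fiber is then connected, meets every component of $X_0$, and avoids all orbits of codimension at least two.

Delete these orbits for the moment. By Lemma 4.1, what remains of $X_0$ is smooth or has two transverse smooth branches. Moreover $\mathscr D$ cuts out on it the reduced divisor $X(\partial K)$, which lies in the smooth locus.

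Choose $a\in\mathbb Z$ so that $t^{-a}\Omega$ is a regular section of $\omega_{\mathscr X/\mathbb A^1}(\mathscr D)$ that does not vanish on all of $X_0$. Its restriction to a component $X(\sigma)$ is regular on the torus and has at most simple poles on the toric boundary. It is therefore a constant $c_\sigma$ times the standard invariant form. If two facets share a $(d-1)$-face, the residues along that face are opposite, so $c_\sigma=\pm c_{\sigma'}$. By connectedness, every $c_\sigma$ is nonzero.

Put $\omega=\Omega\wedge d\log t$. We have shown that $\operatorname{div}(t^{-a}\omega)=-\mathscr D-X_0$. By (F2) applied to $S=X_0$, the pair $(\mathscr X,\mathscr D+X_0)$ is lc near $X_0$, and its strata inside $X_0$ are the $X(F)$. Away from $X_0$ the pair is a product, and its strata there give the $\mathscr Z$.

It remains to show that $a=0$. The form $\omega$ makes $X\times\mathbb A^1$ a Calabi–Yau pair. So both $\omega$ and $t^{-a}\omega$ have at most simple poles along all divisors over $t=0$. The form $\omega$ has a pole along $X\times0$, which forces $a\le0$. The form $t^{-a}\omega$ has a pole along $X(\sigma)$, which forces $a\ge0$. ∎

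*Proof of Theorem B.* By Proposition 4.2 and (F1), the limit of any union of strata is a reduced union of varieties $X(F)$. In particular, $Z_0=X(K_Z)$ for a subcomplex $K_Z$ of pure dimension $\dim Z$. Likewise, the limit of $\partial Z$ is $X(\bigcup_{Z'\subsetneq Z}K_{Z'})$. Flatness gives the formula for $H_Z(m)$.

By Lemma 2.1 and (F3), $Z$ is Cohen–Macaulay with dualizing sheaf $\mathcal O(-\partial Z)$. Serre duality gives
$$(-1)^{\dim Z}H_Z(-m)=H_Z(m)-H_{\partial Z}(m),$$
which is the second formula. ∎

## 5. Topology of the Limit Complexes

### 5.1. The Cone over the Family

Assume now that $X$ is also log rational and that the degeneration is compatible. We allow the empty face and the empty stratum. Both have dimension $-1$, and $K_\varnothing$ has only the empty face.

Replace $\mathscr L$ by a large power, so that the sections of each positive power of $\mathscr L$ restrict onto those of each stratum of $\mathscr X$. This only dilates $K$. Put
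$$W=\operatorname{Spec}\bigoplus_{m\ge0}H^0(\mathscr X,\mathscr L^m).$$
Let $\widehat Z$ and $C(F)$ denote the cones over $\mathscr Z$ and $X(F)$. For $Z=\varnothing$ we let $\widehat Z\cong\mathbb A^1$ be the line of vertices. For $F=\varnothing$ we let $C(F)$ be the point of this line over $t=0$.

**Lemma 5.1.** *The variety $W$ is a tame log rational pair. Its strata are the $\widehat Z$ and the $C(F)$.*

*Proof.* Let $s$ be a fiber coordinate on the total space of $\mathscr L^{-1}$. The form $\Omega\wedge d\log t\wedge d\log s$ does not depend on the trivialization. By Proposition 4.2, it makes this total space a log rational Calabi–Yau pair. Its strata are the preimages of the strata of $\mathscr X$, together with their zero sections. Contracting the zero section gives the pair $W$, with the strata listed.

All of these strata are normal. The cones are normal because they are spectra of section rings of normal varieties. The $C(F)$ and the line of vertices are toric, and hence of klt type.

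It remains to treat $\widehat Z$ for $Z\ne\varnothing$. Since $Z$ is of Fano type, it has a klt boundary $\Delta_Z$ with $-(K_Z+\Delta_Z)\sim_{\mathbb Q}rL$ for some $r>0$. By [Kol, Lemma 3.1], the cone over this pair is klt, and its log canonical class is $\mathbb Q$-trivial. This gives a klt boundary on $\widehat Z\setminus\{t=0\}$. Take its closure and add suitable components of $\{t=0\}$ to obtain an effective $\Delta$ with $K_{\widehat Z}+\Delta\sim_{\mathbb Q}0$.

By (F2), applied along a maximal chain of strata from $X$ to $Z$, the normal variety $\widehat Z$ is a Calabi–Yau pair. Its boundary $B$ satisfies $B\ge\operatorname{div}t$, since $Z_0$ is a reduced union of strata. So for $\epsilon\le\frac12$ the divisor
$$\Theta=(1-\epsilon)B+\epsilon\Delta-\tfrac12\operatorname{div}t$$
is effective. Its log discrepancies are
$$(1-\epsilon)A_B+\epsilon A_\Delta+\tfrac12\operatorname{ord}(t).$$
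Here $A_B\geq0$, and $A_\Delta>0$ whenever $\operatorname{ord}(t)=0$. For small $\epsilon$, these log discrepancies are therefore positive on a fixed log resolution. Thus $(\widehat Z,\Theta)$ is klt. ∎

Every stratum of $W$ contains the point $C(\varnothing)$. Hence Theorem C applies to all intervals of strata of $W$.

### 5.2. Proof of Theorem A

By Lemma 2.2, applied to $\operatorname{div}t$ on $W$, each face $F$ has a smallest stratum $Z_F$ with $F\in K_{Z_F}$. For $F\in K_Z$, define
$$\Lambda(F,Z)=\{F'\in K_Z: F'\supsetneq F\},\qquad \Lambda^\partial(F,Z)=\bigcup_{Z_F\subset Z'\subsetneq Z}\Lambda(F,Z').$$

**Proposition 5.2.** *Put $m=\dim Z-\dim F-1$. If $Z=Z_F$, then $\Lambda(F,Z)$ is an $m$-sphere. Otherwise it is a closed $m$-ball with boundary $\Lambda^\partial(F,Z)$.*

*Proof.* Write $\Lambda=\Lambda(F,Z)$ and $\Lambda^\partial=\Lambda^\partial(F,Z)$. The interval $I=(C(F),\widehat Z)$ is an $m$-sphere by Theorem C. It consists of $\Lambda$ and the $\widehat{Z'}$ with $Z_F\subset Z'\subsetneq Z$. This settles the case $Z=Z_F$. Otherwise $m\ge0$, and we induct on $m$.

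*Step 1: $\Lambda$ is a manifold with boundary $\Lambda^\partial$.* The link of a vertex $F'$ is $(F,F')*\Lambda(F',Z)$. The first factor is a sphere, being an interval in the face lattice of a polytope. If $F'\notin\Lambda^\partial$, then $Z_{F'}=Z$ and the link is a sphere. If $F'\in\Lambda^\partial$, then by induction the link is a ball with boundary $(F,F')*\Lambda^\partial(F',Z)$. This boundary is the link of $F'$ in $\Lambda^\partial$. The open stars of vertices cover $\Lambda$, so the claim follows.

*Step 2: $\Lambda^\partial$ is a sphere.* Let $S$ be the sphere $\Lambda(F,Z_F)$. For $Z_F\subset Z'\subsetneq Z$, we construct homeomorphisms
$$\Lambda(F,Z')\cong S*(Z_F,Z']$$
that are compatible with inclusions. Start with the identity of $S$. Given $Z'\neq Z_F$, the homeomorphisms for smaller strata glue to a homeomorphism
$$\Lambda^\partial(F,Z')\cong S*(Z_F,Z'),$$
since on each side every point lies in a unique smallest piece. By induction, the left side bounds the ball $\Lambda(F,Z')$. So this homeomorphism extends by coning.

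Gluing once more gives $\Lambda^\partial\cong S*(Z_F,Z)$. The interval $(Z_F,Z)$ is isomorphic to $(\widehat{Z_F},\widehat Z)$, which is a sphere by Theorem C. Hence $\Lambda^\partial\cong S^{m-1}$.

*Step 3: $\Lambda$ is a ball.* Let $\Gamma\subset I$ consist of $\Lambda^\partial$ and the $\widehat{Z'}$. As complexes, $I=\Lambda\cup\Gamma$ and $\Lambda\cap\Gamma=\Lambda^\partial$. The map $F'\mapsto\widehat{Z_{F'}}$ gives an order preserving retraction of $\Gamma$ which is everywhere at least the identity. Its image has the minimum element $\widehat{Z_F}$. So $\Gamma$ is contractible, and
$$\Lambda\cup\operatorname{Cone}(\Lambda^\partial)\simeq I\cong S^m.$$

If $m=0$, this says that $\Lambda$ is a point. If $m\geq 1$, the left side is a closed manifold by Steps 1 and 2, and hence a sphere by the topological Poincaré conjecture. In it, $\Lambda^\partial$ is bicollared, by Brown's collaring theorem. The generalized Schoenflies theorem now shows that $\Lambda$ is a ball. ∎

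*Proof of Theorem A.* Assume (1). Theorem B gives the subcomplexes $K_Z$. The complex $\Lambda(\varnothing,Z)$ is the barycentric subdivision of $K_Z$. By Proposition 5.2, $K_Z$ is a closed ball of dimension $\dim Z$, with boundary $\bigcup_{Z'\subsetneq Z}K_{Z'}$.

The relative interior of a face $F$ thus lies in the interior of exactly one of these balls, namely $K_{Z_F}$. If $F$ is a facet of $K_{Z'}$, then $Z_F=Z'$ by dimension. It follows that $K_{Z'}\subset K_Z$ if and only if $Z'\subset Z$. This proves (2).

Assume (2). The boundary of the ball $K=K_X$ is both $\partial K$ and $\bigcup_{Z\ne X}K_Z$. So $X(\partial K)$ lies in the limit of $D$. ∎

### 5.3. Proof of Theorem D

Let $\iota$ act on $Y=(\mathbb P^1)^4$ by inverting every coordinate, and put $X=Y/\iota$. The involution has isolated fixed points and preserves $d\log x_1\wedge\dots\wedge d\log x_4$. So $X$ is a klt Fano variety and a Calabi–Yau pair, whose strata are the images of the orbit closures of $Y$. Each proper orbit closure is disjoint from its image under $\iota$, and so maps isomorphically into $X$. Thus $X$ is Fano stratified.

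Let $\Sigma$ be an iterated barycentric subdivision of the fan over the faces of $[-1,1]^4$. Take it so fine that no cone meets both a cone $\sigma$ and its negative away from $0$. Choose $N$ so that the rays of $\Sigma$ meet the boundary of $Q=[-N,N]^4$ in lattice points. Choose an even, integral, strictly convex piecewise linear function $\psi$ on $\Sigma$. Consider the $\mathbb C[t]$-algebra
$$R=\operatorname{span}\{t^ax^us^m: m\geq 0,\ u\in mQ\cap\mathbb Z^4,\ a\ge\psi(u)\}.$$
It defines a degeneration of $Y$, and $R/tR$ is the face ring of the triangulation of $Q$ cut out by $\Sigma$.

The ring $R^\iota$ defines a degeneration of $X$, whose special fiber is Proj of $(R/tR)^\iota$. This ring has a basis of orbit sums. By the choice of $\Sigma$, the quotient $K$ of the triangulation by $\pm1$ is a simplicial complex, and the orbit sums multiply as in its face ring. The divisor $\mathscr D$ is the zero set of $x^0s$, which meets the special fiber in $X(\partial K)$. So the degeneration is compatible, while $K\cong Q/\pm1$ is a cone over $\mathbb{RP}^3$. ∎

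## 6. Degenerations of Flag Varieties

### 6.1. The Projected Richardson Stratification

**Proposition 6.1.** *Every projected Richardson variety $\Pi\subset G/P$, including $G/P$ itself, is Fano stratified and log rational. Its strata are the projected Richardson varieties that it contains.*

*Proof.* Let $\partial\Pi$ be the union of the projected Richardson varieties properly contained in $\Pi$. By [KLS, §§3–5], $\Pi$ is normal, $\Pi\setminus\partial\Pi$ is smooth, and $\partial\Pi$ is an anticanonical divisor. Also, $\Pi$ is a birational image of a Richardson variety. Richardson varieties are of Fano type [KS], and hence so is $\Pi$ [PS, Lemma 2.8].

Choose a form on $\Pi$ with divisor $-\partial\Pi$, and let $\Pi'$ be a component of $\partial\Pi$. The poset of projected Richardson varieties is thin [Wil], so each component of $\partial\Pi'$ lies in a second component of $\partial\Pi$. By (F2), the residue on $\Pi'$ has divisor $-B_{\Pi'}$ with $B_{\Pi'}\ge\partial\Pi'$. Both $B_{\Pi'}$ and $\partial\Pi'$ are anticanonical, so they are equal. Induction on dimension and (F2) now show that $(\Pi,\partial\Pi)$ is lc with the stated strata.

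Choose a reduced word $(i_1,\dots,i_d)$ for the longest minimal coset representative, and let $y_i$ denote the negative simple root subgroups. The map
$$(x_1,\dots,x_d)\mapsto y_{i_1}(x_1)\cdots y_{i_d}(x_d)P$$
embeds $(\mathbb C^*)^d$ as an open subset of the open stratum of $G/P$ [MR]. On this torus $\Omega$ has no zeros or poles, so it is a constant multiple of $x^u\,d\log x_1\wedge\dots\wedge d\log x_d$. It has at most simple poles along all toric divisors, so $u=0$. Thus $G/P$ is log rational, and so is $\Pi$ by Lemma 2.1. ∎

### 6.2. Newton–Okounkov and Gelfand–Tsetlin Degenerations

Suppose $K$ is a single polytope, and $\Omega$ restricts to a nonzero rational form on $X_0$. Then that form has divisor $-D_0$. We use this observation in both applications.

**Corollary 6.2.** *Let $X$ be Fano stratified, with log coordinates $x$. Let $\nu$ be the valuation on $R=\bigoplus_m H^0(X,L^m)$ given by a rational trivialization of $L$ and a total order on the group of Laurent monomials in $x$. Suppose the value semigroup consists of the lattice points in the cone over a lattice polytope $Q$. Then $X$ has a compatible degeneration to $X(Q)$, so Theorems A and B apply.*

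*Proof.* We use the usual construction [And]. Choose finitely many homogeneous elements of $R$ whose values generate the semigroup. Choose a weight $w\in\mathbb Z^d$ for which their initial forms are their $\nu$-leading monomials. Then $\operatorname{gr}_wR$ contains the semigroup ring of $Q$, and the two are equal by a dimension count in each degree. The Rees algebra therefore gives a degeneration to $X(Q)$.

After rescaling by powers of $t$, the $x_i$ restrict to the torus coordinates of $X(Q)$. So $\Omega$ restricts to a nonzero invariant form, and $D_0$ is the toric boundary. ∎

After passing to a power of $L$, the hypotheses hold for every cluster chart on $Gr(k,n)$ considered in [RW]. By [Kav], they also hold for the string polytope of every reduced word and regular dominant weight, in every Lie type.

Now let $X$ be a partial flag variety of type A. The Gelfand–Tsetlin degeneration rescales the Plücker coordinates by powers of $t$. Its special fiber is the toric variety of a Gelfand–Tsetlin polytope, parametrized by
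$$p_{\{i_1<\dots<i_k\}}=z_{1i_1}\cdots z_{ki_k};$$
see [GL, KM]. Let $\mathscr Y$ be this family for the complete flag variety $Y$. Forgetting Plücker coordinates gives a surjection $\mathscr Y\to\mathscr X$ that is toric on special fibers.

**Corollary 6.3.** *The Gelfand–Tsetlin degeneration of $X$ is compatible. Hence projected Richardson varieties degenerate to reduced unions of toric varieties. The corresponding unions of faces are balls, and they form a regular CW complex isomorphic to $X_{\ge0}$.*

*Proof.* We treat $Y$ first. Its boundary divisor is cut out by $\prod_{k=1}^{n-1}p_{[1,k]}\,p_{[n-k+1,n]}$. On $Y_0$ this becomes the monomial
$$\prod_az_{aa}^{\,n-a}\prod_{a<b}z_{ab}.$$
The Gelfand–Tsetlin pattern of this monomial has entries $\lambda_{ab}=n+b-2a$, for $1\le a\le b\le n$. All of the inequalities $\lambda_{a,b+1}\ge\lambda_{ab}\ge\lambda_{a+1,b+1}$ are strict. So the monomial vanishes on the whole toric boundary, and $\mathscr Y$ is compatible.

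Each component of $D\subset X$ is the image of a Richardson variety in $Y$. By Theorem B for $Y$, the limit $D_0$ is therefore supported on the toric boundary of $X_0$. By Lemma 4.1, $D_0$ and the toric boundary have the same degree. It thus suffices to show that $D_0$ has no multiple component.

Extend a reduced word for $X$ to one for $Y$. The proof of Proposition 6.1 then gives log coordinates $x_1,\dots,x_{d'}$ on $Y$, of which the first $d$ are pulled back from log coordinates on $X$. Rescale them by powers of $t$ so that they have nonzero restrictions $\bar x_i$ to $Y_0$. The first $d$ of these restrictions come from $X_0$.

Proposition 4.2 gives $d\log\bar x_1\wedge\dots\wedge d\log\bar x_{d'}\ne0$. So $\Omega$ restricts on $X_0$ to a nonzero multiple of the nonzero form $d\log\bar x_1\wedge\dots\wedge d\log\bar x_d$. This form has only simple poles, so $D_0$ has no multiple component. ∎

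For $Gr(k,n)$, the balls in Corollary 6.3 are the fence complexes, by [CEH, Theorem D]. For the complete flag variety, they are the unions of faces found by Kim [Kim].

## 7. Further Directions

The special fiber in Theorem D is reducible. We have not been able to settle the following case.

**Question 7.1.** Does Theorem A hold without log rationality when $K$ is a single polytope?

Fence complexes have shellable triangulations, whereas our argument produces only homeomorphisms.

**Question 7.2.** Is every complex $K_Z$ in Theorem A a piecewise linear ball? Is it shellable?
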